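\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\nab}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On Riemannian spaces with a linear differential condition on the curvature}
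\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the curvature tensor of a connected Riemannian manifold satisfies
$\nab^r\RR+t^{(1)}\otimes\nab^{r-1}\RR+\dots+t^{(r)}\otimes\RR=0$.
We show that, if $t^{(r)}$ is not identically zero, the manifold splits near
each point as $\Sigma^2\times\mathbb R^{n-2}$, whatever the order and the other
coefficients. This extends a theorem of Senovilla, in which
$t^{(1)},\dots,t^{(r-1)}$ all vanish. The hypothesis on $t^{(r)}$ cannot be
dropped, even for complete manifolds. Thus Senovilla's conjecture that such
spaces are locally symmetric, up to flat extensions of surfaces, is true for
his types I and II and false for type $0$.
\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a smooth connected Riemannian manifold of dimension
$n\ge3$. Following \cite{senovilla}, we call it a \emph{$KS_n$ space} if its
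curvature tensor obeys
\begin{equation}\label{eq:def}
\nab^r\RR+t^{(1)}\otimes\nab^{r-1}\RR+\dots+t^{(r-1)}\otimes\nab\RR
+t^{(r)}\otimes\RR=0
\end{equation}
for some $r\ge1$ and some smooth $i$-covariant tensor fields $t^{(i)}$. The
study of this equation goes back to Kaigorodov \cite{kaigorodov}. Where
$\RR\ne0$, the space
\[
\LL_p:=\{\omega\in T_p^*M:\ \omega_{[a}\RR_{bc]de}=0\}
\]
has dimension $0$, $1$ or $2$, and one speaks of \emph{type} $0$, I or II
accordingly. Type $0$ can only occur where $t^{(r)}=0$.

In indefinite signature \eqref{eq:def} has many solutions \cite{senovilla}. For
definite metrics the known results point to rigidity. The equation
$\nab^r\RR=0$ implies $\nab\RR=0$, by Nomizu and Ozeki \cite{nomizu} for
complete metrics and by Tanno \cite{tanno} in general. For $r=1$ the only
solutions that are not locally symmetric are flat extensions
$\Sigma^2\times\mathbb R^{n-2}$ of surfaces \cite{walker}. Senovilla
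\cite{senovilla} conjectured that the same rigidity holds in the whole
Riemannian $KS_n$ class. Recently \cite{recurrent} he proved it for $r$-th order
recurrent spaces, that is, when $t^{(1)}=\dots=t^{(r-1)}=0$. His proof uses the
vanishing of these coefficients to show that certain components of the
derivatives of $\RR$ are polynomials along certain geodesics.

Our main result places no restriction on $t^{(1)},\dots,t^{(r-1)}$.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a connected Riemannian $KS_n$ space of any order $r$. Assume that
$t^{(r)}\not\equiv0$ or, more generally, that $\LL_p\ne0$ on some non-empty open
set. Then every point of $M$ has a neighbourhood isometric to an open subset of
a product $\Sigma^2\times\mathbb R^{n-2}$. In particular, there are no
Riemannian $KS_n$ spaces of type {\rm I}.
\end{theorem}

Together with Tanno's theorem, this gives back the results of \cite{recurrent}.
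It also sharpens them, since the splitting is obtained there only on
$\{\RR\ne0\}$. Whether type $0$ yields any new spaces is left open in
\cite[Section 2]{senovilla}. It does, and so the hypothesis of Theorem
\ref{thm:main} is needed.

\begin{theorem}\label{thm:example}
For every $n\ge4$ there is a complete, simply connected Riemannian $KS_n$ space
of finite volume, with $r=4$, no open subset of which is locally symmetric or a
flat extension of a surface.
\end{theorem}

These examples are products. One may therefore still expect local symmetry when
the holonomy is irreducible, which is the form given to the conjecture in
\cite{recurrent}. We do not prove this in full, but we restrict the possible
exceptions.

\begin{theorem}\label{thm:irr}
Suppose that a connected Riemannian $KS_n$ space with $n\ge3$ has irreducible
restricted holonomy and is not locally symmetric. Then:
\begin{enumerate}
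\item[(a)] $t^{(r)}\equiv0$, and the type is $0$ on a dense open set;
\item[(b)] the restricted holonomy group is $SO(n)$ or $U(n/2)$;
\item[(c)] the space is not semi-symmetric.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:main} rests on the position of the indices in
\eqref{eq:def}. Differentiate a component of $\RR$ successively in $r$
directions. If the component and the first $r-1$ results vanish at a point, then
so does the last one, regardless of the coefficients. Unless the manifold
splits, we use commutators to build sequences of any prescribed length that
violate this rule.

\section{Reduction to types I and II}

From now on \eqref{eq:def} is assumed, except in the construction of the
examples. We write $g=\ip{\cdot}{\cdot}$, identify vectors with $1$-forms, and
put $\RR(X,Y)=[\nab_X,\nab_Y]-\nab_{[X,Y]}$ and
$\RR(X,Y,Z,W)=\ip{\RR(X,Y)W}{Z}$. We also regard $\RR$ as a symmetric form on
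bivectors. The first lemma is a variant of \cite[Lemma 1]{senovilla}.

\begin{lemma}\label{lem:span}
Let $\W_p$ be the span of the algebraic curvature tensors
$(\nab^k\RR)_p(X_1,\dots,X_k;\cdot)$ with $0\le k<r$. Parallel transport along
any curve from $p$ to $q$ maps $\W_p$ onto $\W_q$. Consequently, either $M$ is
flat or $\{\RR\neq0\}$ is dense, and all connected open neighbourhoods of $p$
have the same holonomy algebra.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form on curvature tensors which is parallel along the
curve. By \eqref{eq:def}, the tensors $\lambda(\nab^k\RR)$, $k<r$, solve a
homogeneous linear system of ordinary differential equations. Hence $\lambda$
annihilates $\W_p$ if and only if it annihilates $\W_q$. By the Ambrose--Singer
theorem, the holonomy algebra of any connected neighbourhood of $p$ is then
spanned by the $S(X,Y)$ with $S\in\W_p$.
\end{proof}

\begin{lemma}[\cite{kaigorodov,senovilla}]\label{lem:types}
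All the $1$-forms $t^{(r)}(X_1,\dots,X_{r-1},\cdot)$ lie in $\LL$. If
$\xi\in\LL_p$ is a unit vector, then for all bivectors $a,b$
\begin{equation}\label{eq:form}
\RR(a,b)=h(\iota_\xi a,\iota_\xi b),\qquad h:=\RR(\xi,\cdot,\xi,\cdot).
\end{equation}
If $h$ has rank one, then $\RR=K\,F\otimes F$ with $K\ne0$ and $F$ a simple unit
$2$-form (type {\rm II}). If $h$ has rank at least two, then
$\LL_p=\mathbb R\xi$ (type {\rm I}).
\end{lemma}

\begin{proof}
The first assertion is the second Bianchi identity applied to \eqref{eq:def}.
The condition $\xi\in\LL_p$ means that $\RR(X,Y)=0$ for $X,Y\perp\xi$. This
gives \eqref{eq:form}, and the rest follows from it.
\end{proof}

Let $\N=\{U:\RR(U,\cdot)=0\}$ be the nullity and put $\D=\N^\perp$. On an open
set where its dimension is constant, $\N$ is tangent to a totally geodesic
foliation \cite{maltz}. Its \emph{splitting tensor}
$C_UX:=-(\nab_XU)^{\D}$, $U\in\N$, vanishes for $X\in\N$, and $C\equiv0$ exactly
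when $\N$ is parallel. Differentiating $\RR(U,Y)=0$ and using the second Bianchi
identity gives
\begin{equation}\label{eq:null}
\begin{aligned}
(\nab_X\RR)(U,Y)&=\RR(C_UX,Y),\\
(\nab_U\RR)(X,Y)&=\RR(C_UX,Y)+\RR(X,C_UY).
\end{aligned}
\end{equation}
Along a geodesic $\gamma(s)$ tangent to $\N$, the endomorphism
$C_s:=C_{\dot\gamma(s)}$ of $\D$ satisfies the usual Riccati equation $C'=C^2$.
Thus, in a parallel frame,
\begin{equation}\label{eq:riccati}
C_s=C_0J_s^{-1},\qquad \RR_s(J_sX,J_sY)=\RR_0(X,Y),\qquad J_s:=I-sC_0 .
\end{equation}

\section{The chain $\Z_j$ on the frame bundle}

Let $P$ be the bundle of orthonormal frames $u=(u_1,\dots,u_n)$, viewed as
isometries from $\mathbb R^n$ to the tangent spaces. For $X\in\mathbb R^n$ let
$B_X$ be the standard horizontal vector field \cite{kn}, and write $B_i$ when $X$
is the $i$-th basis vector. A \emph{component} of a tensor field $T$ is a
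function $f(u)=T(uY_1,uY_2,\dots)$ with constant $Y_i\in\mathbb R^n$. It
satisfies
\[
B_{X_1}\cdots B_{X_k}f=(\nab^kT)(uX_1,\dots,uX_k;uY_1,uY_2,\dots).
\]
Put $V_{X\wedge Y}:=[B_X,B_Y]$, extended linearly to all bivectors, and
$V_{ij}:=[B_i,B_j]$. By the Ricci identity, $V_a$ is the vertical field that
moves the frame according to
\begin{equation}\label{eq:vertical}
\dot u_i=-\RR(ua)\,u_i .
\end{equation}

Fix a frame $o$ at a point $p$, and use it to identify $T_pM$ with
$\mathbb R^n$. Let $\m$ be the ideal of germs of smooth functions on $P$ that
vanish at $o$.

\begin{definition}
Set $t^{(0)}=1$. For $0\le j\le r$, let $\Z_j$ be the vector space of germs $f$
at $o$ such that, for all $X_1,\dots,X_j$,
\begin{equation}\label{eq:Z}
\sum_{i=0}^{j}t^{(i)}_p(X_1,\dots,X_i)\,
\big(B_{X_{i+1}}\cdots B_{X_j}f\big)(o)=0 .
\end{equation}
\end{definition}

\begin{lemma}[Descent]\label{lem:descent}
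The components of $\RR$ belong to $\Z_r$, and $\Z_0=\m$. Moreover:
\begin{enumerate}
\item[(i)] if $j\ge1$ and $f\in\Z_j\cap\m$, then $B_Xf\in\Z_{j-1}$ for all $X$;
\item[(ii)] if $j\ge2$, $f\in\Z_j\cap\m$ and all the $B_Xf$ vanish at $o$, then
$B_XB_Yf$ and $V_af$ belong to $\Z_{j-2}$. This applies in particular to
$f\in\Z_j\cap\m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=r$ and $f$ a component of $\RR$, \eqref{eq:Z} is \eqref{eq:def}. If
$f(o)=0$, the term $i=j$ of \eqref{eq:Z} disappears, and the remaining terms
express that $B_{X_j}f\in\Z_{j-1}$. This proves (i), and (ii) is (i) applied
twice.
\end{proof}

Our first application extends the nilpotency lemma of \cite{recurrent} to
arbitrary coefficients and arbitrary conullity.

\begin{lemma}[Nilpotency]\label{lem:nilpotent}
On an open set where $\dim\N$ is constant, every $C_U$ is nilpotent.
\end{lemma}

\begin{proof}
Fix a unit vector $U\in\mathbb R^n$ and let $P'=\{u:uU\in\N\}$. The field $B_U$
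is tangent to $P'$, and the fields $[B_X,B_U]$ vanish on $P'$ by
\eqref{eq:vertical}. The component $f=\RR(uU,uY,uZ,uW)$ vanishes on $P'$, hence
so does each $B_U^kf$. Lemma \ref{lem:descent}, applied at every point of $P'$,
gives
\[
B_U^{r-1}B_Xf=B_XB_U^{r-1}f=0\qquad\text{on }P'.
\]
By \eqref{eq:null}, this says that $\RR_s(C_sX,Y)$ is a polynomial in $s$ along
any nullity geodesic, for parallel $X$ and $Y$. Then $\RR_s(C_sX,J_sY)$ is a
polynomial too. If $X\in\D\otimes\mathbb C$ is an eigenvector of $C_0$ with
eigenvalue $\lambda$, \eqref{eq:riccati} shows that
\[
\RR_s(C_sX,J_sY)=\frac{\lambda}{(1-s\lambda)^2}\,\RR_0(X,Y).
\]
Since $\RR_0(X,Y)\ne0$ for some $Y$, we must have $\lambda=0$.
\end{proof}

\section{Spaces of type II}

\begin{proposition}\label{prop:II}
On an open set where $\RR=K\,F\otimes F$ with $K\ne0$, the splitting tensor
vanishes. Hence $F$ is parallel there.
\end{proposition}

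We argue by contradiction, on an open set where $C\ne0$. The frame below is that
of Van Hook \cite{vanhook}, also used in \cite{recurrent}. We derive the few
relations that we need.

\begin{lemma}[Adapted frame]\label{lem:frame}
Locally there are orthonormal vector fields $e_1,e_2,e_3$ and a function $N>0$
such that $F=e_1\wedge e_2$, $e_3\in\N$, $C_{e_3}e_2=Ne_1$ and
$\nab_{e_1}e_i=0$ for $i=1,2,3$. With ${}'=e_1$, one has $(1/N)''=-K/N$.
\end{lemma}

\begin{proof}
A linear space of nilpotent real $2\times2$ matrices has dimension at most one.
So, by Lemma \ref{lem:nilpotent}, $C_UX=\ip{\mu}{U}\ip{e_2}{X}e_1$ for a
suitable frame $e_1,e_2$ of $\D$ and a nowhere vanishing section $\mu=Ne_3$ of
$\N$. Writing $e^2$ for the $1$-form dual to $e_2$, we have
\[
\nab e_1=-\rho\otimes e_2+e^2\otimes\mu,\qquad \nab e_2=\rho\otimes e_1
\]
for some $1$-form $\rho$. The equation $\RR(\cdot,\cdot)e_2=KF\otimes e_1$ gives
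$\rho\wedge e^2=0$ and $d\rho=KF$. Thus $\rho=\kappa e^2$, $de^2=-\kappa F$ and
$\kappa'=K+\kappa^2$. The equation $\RR(e_1,e_2)e_1=-Ke_2$ gives
$\nab_{e_1}\mu=\kappa\mu$, that is, $\nab_{e_1}e_3=0$ and $N'=\kappa N$. The
assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:II}]
Take $o=(e_1,e_2,e_3,\dots)$ and let $\Gamma$ be the integral curve of $B_1$
through $o$. By Lemma \ref{lem:frame}, all the frames on $\Gamma$ are of this
form. Let $\Theta$ be the vertical field which moves each frame by the
infinitesimal rotation $e_1\mapsto e_2$, $e_2\mapsto-e_1$, $\N\mapsto0$. Put
$F_{ij}:=F(u_i,u_j)$ and $x:=F_{32}$. By \eqref{eq:vertical},
\[
V_{ij}=KF_{ij}\,\Theta,\qquad \Theta F_{ij}=\Theta K=0 .
\]
On $\Gamma$ we have $F_{12}=1$, and $[\Theta,B_1]=B_2$ because $\nab_{e_1}F=0$.
Also $(\nab_{e_2}F)(e_3,e_2)=F(C_{e_3}e_2,e_2)=N$. Therefore
\begin{equation}\label{eq:x}
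B_1^kx=0\quad(k\ge0),\qquad \Theta B_1x=B_2x=N\qquad\text{on }\Gamma .
\end{equation}

Call an index $j$ \emph{attained} if $\Z_j$ contains a germ $f=\phi x^2$ with
$\phi(o)\ne0$. The index $r$ is attained, since $Kx^2$ is a component of $\RR$.
For any such $f$, \eqref{eq:x} shows that $B_1f$ and $B_1^2f$ lie in $\m^2$, and
that
\[
K\,\Theta B_1f=\tilde\phi\,x\qquad\text{with}\qquad
\tilde\phi(o)=2KN\phi(o)\neq0 .
\]
Hence $V_{32}B_1f=\tilde\phi x^2$. By Lemma \ref{lem:descent}, \emph{if $j\ge3$
is attained, then so is $j-3$}. We now show that $2$, $4$ and $6$ are not
attained.
\begin{itemize}
\item If $f\in\Z_2$, then $B_2^2f$ vanishes at $o$. But its value is $2\phi N^2$.
\item If $f\in\Z_4$, then $V_{12}B_1f=F_{12}\tilde\phi x$ lies in $\Z_1\cap\m$,
so its $B_2$-derivative vanishes at $o$. But this derivative is $\tilde\phi N$.
\item If $f\in\Z_6$, put $\psi:=K\Theta B_1^2f\in\m$. Since
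$B_1^2f\in\Z_4\cap\m^2$, both $x\psi=V_{32}B_1^2f$ and $F_{12}\psi=V_{12}B_1^2f$
lie in $\Z_2$. The first of them lies in $\m^2$, so the symmetric product of
$dx$ and $d\psi$ vanishes on horizontal vectors at $o$. As $B_2x\ne0$, all the
$B_X\psi$ vanish at $o$. Lemma \ref{lem:descent}(ii) now applies to $F_{12}\psi$
and gives $(\Theta\psi)(o)=0$. However, $B_1^2f-2\phi(B_1x)^2$ is a multiple of
$x$, so that $(\Theta\psi)(o)=4K\phi N^2\ne0$.
\end{itemize}
This excludes every order except $r=1$ and $r=3$.

For these, consider the component $f_1:=KF_{12}x$ of $\RR$. It vanishes on
$\Gamma$, where $B_2f_1=KN\neq0$; this excludes $r=1$. If $r=3$, Lemma
\ref{lem:descent} shows that $B_2^2B_1(Kx^2)$ and $B_2B_1^2f_1$ vanish at every
point of $\Gamma$. Now $[B_1,B_2^2]=V_{12}B_2+B_2V_{12}$ maps $Kx^2$ to a
multiple of $x$. The first condition therefore reads $(KN^2)'=0$. So $KN$ is a
constant multiple of $1/N$ on $\Gamma$, and $(KN)''=-K^2N$ by Lemma
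\ref{lem:frame}. Since $\Theta f_1=0$, the second condition reads
\[
0=B_1^2B_2f_1-V_{12}B_1f_1=(KN)''-K^2N=-2K^2N ,
\]
which is absurd.
\end{proof}

\section{Spaces of type I}

\begin{proposition}\label{prop:I}
No non-empty open subset of $M$ is of type {\rm I}.
\end{proposition}

The proof occupies this section. Assume that \eqref{eq:form} holds on an open
set, with $\xi$ a smooth unit field and $h$ of constant rank at least two. View
$h$ also as an endomorphism and put
\[
\HH:=\im h,\qquad \eta X:=\nab_X\xi .
\]
Then $\D=\mathbb R\xi\oplus\HH$. Since $\RR(\cdot,\cdot)\xi\ne0$, the field
$\xi$ is not parallel, and we may assume that $\eta\ne0$ at every point.

If $\xi\wedge\nab_X\RR=0$, then differentiating $\xi\wedge\RR=0$ shows that
$\eta X\in\LL=\mathbb R\xi$, and so $\eta X=0$. For $r=1$ this applies to every
$X$. Hence $r\ge2$.

\begin{lemma}\label{lem:eta}
The images of $\eta$ and of every $C_U$ lie in $\HH$. For $U\in\N$ and
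$Y,Z\in\HH$ one has $\eta U=0$ and $(\nab_Uh)(Y,Z)=h(C_UY,Z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:null}, the values of $\nab_U\RR$ are bivectors divisible by $\xi$.
By the pair symmetry, $\xi\wedge\nab_U\RR=0$, and so $\eta U=0$. For
$X,Y\perp\xi$, the equation $(\nab_U\RR)(X,Y)=0$ reads
$\ip{C_UX}{\xi}hY=\ip{C_UY}{\xi}hX$. As $h$ has rank at least two,
$\ip{C_UX}{\xi}=0$ for all $X\perp\xi$. Thus $\xi$ is an eigenvector of the
transpose of $C_U$, and its eigenvalue is zero by Lemma \ref{lem:nilpotent}.
Hence $\ip{\eta X}{U}=\ip{\xi}{C_UX}=0$ for all $X$. The formula for $\nab_Uh$
now follows from \eqref{eq:null}.
\end{proof}

Choose $o$ with first vector $\xi$, and define a function $y$ on $P$, with values
in $\HH_p$, by $\ip{y(u)}{X}=\ip{\xi}{uX}$ for $X\in\HH_p$. Then $y(o)=0$.
Equations \eqref{eq:form} and \eqref{eq:vertical} give
$\ip{V_ay}{X}=-h(\iota_\xi(ua),uX)$. In particular,
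\begin{equation}\label{eq:y}
B_Xy=\eta X,\qquad V_{\xi\wedge X}\,y=-hX\qquad\text{at }o .
\end{equation}
For $a\in\Lambda^2\HH_p$, the field $V_a$ vanishes at $o$, and
\[
V_ay\equiv\ell_ay\pmod{\m^2},\qquad \ell_av:=-h(\iota_va).
\]
The maps $\ell_a$ make up the orthogonal Lie algebra $\mathfrak g$ of the
non-degenerate form $h^{-1}$ on $\HH_p$.

\begin{definition}
$\Q_j$ is the space of symmetric bilinear forms $q$ on $\HH_p$ for which some
$f\in\Z_j$ satisfies $f\equiv q(y,y)\pmod{\m^3}$.
\end{definition}

\begin{lemma}\label{lem:Q}
The space $\Q_r$ contains the quadratic forms $h^{-1}(\ell v,\ell v)$,
$\ell\in\mathfrak g$. Furthermore:
\begin{enumerate}
\item[(i)] if $j\ge2$, $q\in\Q_j$ and $\ell\in\mathfrak g$, then
$\ell\cdot q:=q(\ell\,\cdot,\cdot)+q(\cdot,\ell\,\cdot)$ lies in $\Q_{j-2}$;
\item[(ii)] if $q\in\Q_2$, then $q(\im\eta,\im\eta)=0$;
\item[(iii)] if $q\in\Q_3$, then $q(\im\eta,\HH)=0$;
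\item[(iv)] if $q\in\Q_4$, $v\in\HH$ and $q(\im\eta,v)=0$, then $q(\HH,v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\Lambda^2\HH_p$, the component $\RR(ua,ua)$ equals
$h^{-1}(\ell_ay,\ell_ay)$ modulo $\m^3$. The field $V_a$ preserves $\m^3$. So (i)
follows from Lemma \ref{lem:descent}(ii), and so does (ii), in view of
\eqref{eq:y}. Next let $f\in\Z_j$ represent $q$, and let $v=hX$. Then
$V_{\xi\wedge X}f$ lies in $\Z_{j-2}$ and equals $-2q(y,v)$ modulo $\m^2$.
Applied to this function, Lemma \ref{lem:descent}(i) gives (iii), and Lemma
\ref{lem:descent}(ii) gives (iv).
\end{proof}

\subsection{Rank at least three}

Let $\dim\HH\ge3$. Under $\mathfrak g$, the symmetric forms decompose as
$\mathbb Rh^{-1}\oplus S_0$, where the trace-free part $S_0$ is irreducible and
non-trivial. The forms $h^{-1}(\ell v,\ell v)$ span a submodule. It contains
non-zero forms of rank at most two, so it contains $S_0$. Since
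$\mathfrak g\cdot S_0=S_0$, Lemma \ref{lem:Q}(i) shows that $S_0$ is contained in
$\Q_2$ or in $\Q_3$. In either case $q(v,v)=0$ for all $q\in S_0$ and
$v\in\im\eta$. The forms in $S_0$ have no common zero other than $v=0$. Hence
$\eta=0$, a contradiction.

\subsection{Rank two}

Let $\dim\HH=2$. Orient the three-dimensional bundle $\D$, and identify
$\Lambda^2\D$ with $\D$ by the cross product. Then $\RR$ becomes a symmetric
endomorphism $G$ of $\D$, with $G\xi=0$ and $G=\delta h^{-1}$ on $\HH$, where
$\delta:=\det(h|_\HH)\ne0$. We differentiate $G$ with the connection induced on
$\D$, so that $\nab_XG$ corresponds to the restriction of $\nab_X\RR$ to $\D$.
For an oriented orthonormal frame $e_1=\xi,e_2,e_3$ of $\D$,
\begin{equation}\label{eq:div}
(\nab_XG)\xi=-G\eta X,\qquad \sum_{i=1}^3(\nab_{e_i}G)e_i=0,\qquad
\tr(G\eta|_\HH)=0 .
\end{equation}
The second equation is the Bianchi identity, and the third is its
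$\xi$-component. We shall reach a contradiction through the following fact.

\begin{lemma}\label{lem:end}
$\Q_3$ contains no non-degenerate form. If $\Q_2\ne0$, neither does $\Q_4$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:Q}(iii), since $\eta\ne0$. If
$\Q_2\ne0$, then $\eta$ has rank one by Lemma \ref{lem:Q}(ii). Given
$q\in\Q_4$, there is therefore $v\ne0$ with $q(\im\eta,v)=0$, and $v$ lies in the
kernel of $q$ by Lemma \ref{lem:Q}(iv).
\end{proof}

Lemma \ref{lem:Q} only provides $G\in\Q_r$, and $\mathfrak g\cdot G=0$. We obtain
another form from the components of $\RR(X,Y)\cdot\RR$. The argument refines the
use of Walker's identity in \cite{kaigorodov} and \cite[Lemma 3]{senovilla}.

\begin{lemma}\label{lem:walker}
One has $r\ge3$, and at each point $p$ one of the following holds, where
$y_i:=\ip{y}{e_i}$.
\begin{enumerate}
\item[(A)] $y_2y_3\in\Q_{r-2}$ for every orthonormal basis $e_2,e_3$ of $\HH_p$.
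\item[(B)] Near $p$ there are an oriented orthonormal frame $e_1=\xi,e_2,e_3$ of
$\D$ and functions $\omega_1$ and $c\ne0$ such that, at every point,
$y_2y_3\in\Q_{r-2}$ and
\begin{equation}\label{eq:B}
\eta e_3=0,\quad G\eta(e_1-\omega_1e_2)=c\,e_2,\quad
(\nab_{e_3}G)(z,z)=-2c\,z_2z_3 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,z\in\Lambda^2\D_p$ put $f_{a,z}:=V_a\big(\RR(uz,uz)\big)$. Let
$\bar a,\bar z$ be the projections of $ua,uz$ to $\Lambda^2\D\cong\D$. On $\D$ we
have $\RR(v)w=-Gv\times w$ and $Gv\times Gw=\delta\ip{\xi}{v\times w}\xi$. Hence
\begin{equation}\label{eq:faz}
f_{a,z}=2\ip{G\bar a\times\bar z}{G\bar z}
=-2\delta\,\ip{\xi}{\bar z}\,\ip{\xi}{\bar a\times\bar z}.
\end{equation}
Take $o=(e_1,e_2,e_3,\dots)$. The projections of $u_1,u_2,u_3$ to $\D$ are
orthonormal modulo $\m^2$, so that
\begin{equation}\label{eq:y2y3}
f_{e_1,e_2}\equiv-2\delta\,y_2y_3\pmod{\m^3}.
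\end{equation}

Contract the first $r-2$ derivative slots of \eqref{eq:def} with an arbitrary
tensor $\Omega$, the last two with $a$, and the curvature slots with $(z,z)$.
The result says that the left-hand side of \eqref{eq:Z}, for $j=r-2$ and
$f=f_{a,z}$, takes the value $-D_a(z,z)$ on $\Omega$, where
\[
D_a=\nab_{a\times\omega}G+\ip{\beta}{a}\,G .
\]
Here $\omega\in\D$ is the restriction of $t^{(r-1)}(\Omega,\cdot)$, and
$\ip{\beta}{X\times Y}=t^{(r)}(\Omega,X,Y)-t^{(r)}(\Omega,Y,X)$. Lemma
\ref{lem:types} gives $\beta\perp\xi$.

We have $D_a(a,a)=0$, because $f_{a,a}\equiv0$; this is Walker's identity. We
also have $\tr D_a=0$, because the scalar curvature $2\tr G$ satisfies the trace
of \eqref{eq:def} and has a symmetric Hessian. The $SO(3)$-module
$\mathbb R^3\otimes S^2_0\mathbb R^3$ has irreducible summands of dimensions $7$,
$5$ and $3$, and total symmetrisation annihilates only the second. Consequently
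\[
D_a(z,z)=2\ip{Az}{a\times z}
\]
for a symmetric endomorphism $A$ of $\D$, unique up to a multiple of $I$. Since
$D_a(\xi,\xi)=0$ for all $a$, the vector $\xi$ is an eigenvector of $A$. We
normalise $A$ by $A\xi=0$, and then $A$ depends linearly on $\Omega$. Computing
$D_a\xi$ from both expressions gives
\begin{equation}\label{eq:A}
A(a\times\xi)=-G\eta(a\times\omega).
\end{equation}

If $\omega\in\mathbb R\xi$, then $D_\xi=0$, so $A$ is scalar on $\HH$. It is
trace-free by \eqref{eq:A} and \eqref{eq:div}, and hence $A=0$. Otherwise,
\eqref{eq:A} with $a=\omega$ gives $A(\omega\times\xi)=0$. In all cases $A$ has
rank at most one. This excludes $r=2$, since for that order \eqref{eq:faz} gives
$A=\delta(\xi\otimes\xi-I)$ when $\Omega=1$.

If $A=0$ at $p$ for every $\Omega$, then all the $f_{a,z}$ lie in $\Z_{r-2}$, and
\eqref{eq:y2y3} gives (A). If not, choose a smooth field $\Omega$ with $A\ne0$
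near $p$. After rescaling it, we can write $\omega=\omega_1e_1+e_2$ and
$A=c\,e_2\otimes e_2$ in a smooth frame. Equation \eqref{eq:A} with $a=e_1,e_3$,
and the equality $D_\xi=\nab_{e_3}G$, give \eqref{eq:B}. A linear space of
symmetric matrices of rank at most one has dimension at most one. So $A$ is a
multiple of $e_2\otimes e_2$ for \emph{every} $\Omega$. Hence
$D_{e_1}(e_2,e_2)=0$ for every $\Omega$, that is, $f_{e_1,e_2}\in\Z_{r-2}$. This
proves (B).
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:I}]
The forms $G\in\Q_r$ and $q_0:=y_2y_3\in\Q_{r-2}$ are non-degenerate. So Lemma
\ref{lem:end} excludes $r=3,4,5$, and we may assume $r\ge6$.

Let $\ell$ span $\mathfrak g$, and put $q_{k+1}:=\ell\cdot q_k$. Then
$q_k\in\Q_{r-2-2k}$ as long as this index is non-negative. The two null
directions $n_\pm$ of $G$ in $\HH\otimes\mathbb C$ are eigenvectors of $\ell$,
with eigenvalues $\pm\nu\ne0$. Thus, for $k\ge1$,
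\begin{equation}\label{eq:qk}
q_k(n_\pm,n_\pm)=(\pm2\nu)^kq_0(n_\pm,n_\pm),\qquad q_k(n_+,n_-)=0 .
\end{equation}
The null directions of $q_0$ are $e_2$ and $e_3$. If $G_{22}G_{33}\ne0$, all the
$q_k$ are therefore non-degenerate, contradicting Lemma \ref{lem:end} for either
parity of $r$. This rules out (A), where the basis can be chosen freely. So (B)
holds on an open set, with $G_{22}G_{33}\equiv0$, and hence $G_{23}\neq0$. Put
$\rho:=\ip{\nab e_2}{e_3}$ and $\sigma:=\ip{\nab\xi}{e_3}$. Then
\begin{equation}\label{eq:rho}
(\nab G)_{22}=dG_{22}-2G_{23}\rho,\qquad (\nab G)_{33}=dG_{33}+2G_{23}\rho .
\end{equation}

\smallskip\noindent\emph{Case 1: exactly one of $G_{22},G_{33}$ vanishes, on some
open set.} Call it $G_{ii}$. By \eqref{eq:qk}, each $q_k$ with $k\ge1$ has rank
one and kernel $\mathbb Re_i$. One of these forms lies in $\Q_2$ or $\Q_3$, so
$\im\eta\subset\mathbb Re_i$. As $Ge_i\perp e_i$, the second equation in
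\eqref{eq:B} forces $i=3$. Thus $\nab\xi=\sigma\otimes e_3$, and
$\sigma(e_3)=\rho(e_3)=0$ by \eqref{eq:B} and \eqref{eq:rho}. It follows that
\[
G_{23}=\ip{\RR(e_1,e_3)\xi}{e_2}=(\sigma\wedge\rho)(e_1,e_3)=0 ,
\]
a contradiction.

\smallskip\noindent\emph{Case 2: $G_{22}\equiv G_{33}\equiv0$.} Then
$\tr h\equiv0$. For $U\in\N$, the symmetric form $\nab_Uh=h(C_U\cdot,\cdot)$ on
$\HH$ is trace-free, and it is degenerate by Lemma \ref{lem:nilpotent}. So it
vanishes, whence $C_U|_\HH=0$ and $\rho(U)=0$. As before,
$\sigma(e_3)=\rho(e_3)=0$. Together with Lemma \ref{lem:eta}, these facts show
that the endomorphism $E:=\nab e_3$ annihilates $\N$ and $e_3$.

Put $\lambda:=c/G_{23}\ne0$. The last equation in \eqref{eq:div} gives
$\sigma(e_2)=0$, and then \eqref{eq:B} gives $\sigma(e_1)=\lambda$. The
$e_2$-component of the Bianchi identity in \eqref{eq:div} is
\[
-G_{23}\,\sigma(e_1)-2G_{23}\,\rho(e_2)-c=0 ,
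\]
so $\rho(e_2)=-\lambda$. Modulo $\N$, we thus have
$Ee_1=-\lambda e_1-\rho(e_1)e_2$ and $Ee_2=\lambda e_2$. Hence $\tr E=0$ and
$\tr E^2=2\lambda^2$. Since $e_3$ is a geodesic field, it satisfies the
Raychaudhuri equation
\[
e_3(\tr E)+\tr E^2+\mathrm{Ric}(e_3,e_3)=0 .
\]
But $\mathrm{Ric}(e_3,e_3)=G_{11}+G_{22}=0$. So $\lambda=0$, a contradiction.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $M$ is not flat. By Lemma \ref{lem:types}, $\LL\ne0$ wherever
$t^{(r)}\ne0$. By Lemma \ref{lem:span}, there is then a non-empty open set on
which $\LL\ne0$ and $\RR$ has constant positive rank. By Proposition
\ref{prop:I} it is of type II, and by Proposition \ref{prop:II} the form $F$ is
parallel on it. At its points, therefore, $\W=\mathbb R\,F\otimes F$.

Lemma \ref{lem:span} now shows that on all of $M$ the bundle $\W$ is a parallel
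line bundle, spanned by the square of a simple unit $2$-form. The associated
plane field is parallel, and its orthogonal complement lies in the nullity. The
local de Rham theorem gives the splitting around every point.
\end{proof}

\begin{remark}[The recurrent case]
If $\nab^r\RR=t\otimes\RR$, then either $t\equiv0$ and $M$ is locally symmetric
by \cite{tanno}, or Theorem \ref{thm:main} applies. This reproves the dichotomy
of \cite{recurrent}. Because the plane field extends across $\{\RR=0\}$, we also
get a global statement: a complete, simply connected manifold as in Theorem
\ref{thm:main} is isometric to $\Sigma^2\times\mathbb R^{n-2}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\Sigma$ be the plane with the metric given in polar coordinates by
\[
g_\Sigma=ds^2+w(s)^2d\varphi^2,\qquad w(s)=\frac{\sinh s}{\cosh^3s}.
\]
Since $w$ is odd and $w'(0)=1$, this metric is smooth. It is complete and has
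finite area. It is a known extremal metric in the sense of Calabi, with one cusp;
see \cite{calabi,chen}. Its curvature is $K=-w''/w=12\cosh^{-2}s-4$, so that
$K'=-24w$ and
\[
\nab^2K=\phi\,g_\Sigma,\qquad \phi:=-24w'=8-\tfrac12K^2 .
\]
From $d\phi=-K\,dK$ and $2\phi+K^2=16$ we obtain
\begin{align*}
\nab d\phi&=-dK\otimes dK-K\phi\,g_\Sigma\\
&=\tfrac1{16}K\,dK\otimes d\phi
-\phi\big(\tfrac18\,dK\otimes dK+Kg_\Sigma\big).
\end{align*}
Let $M=\Sigma\times S^{n-2}$, with the round metric on the sphere, and let $F$ be
the area form of $\Sigma$. Then
$\nab^{k+2}\RR=\nab^k\phi\otimes g_\Sigma\otimes F\otimes F$ for $k\ge0$. Hence
\[
\nab^4\RR-\tfrac1{16}K\,dK\otimes\nab^3\RR
+\big(\tfrac18\,dK\otimes dK+Kg_\Sigma\big)\otimes\nab^2\RR=0 .
\]
On a dense open set $dK\ne0$ and the curvature operator has rank at least two.
So no open subset is locally symmetric or a flat extension of a surface.
\end{proof}

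\begin{remark}[Sharpness]
The sphere can be replaced by any non-flat symmetric space, if finite volume is
not required. On $\{\phi\ne0\}$ the examples satisfy
$\nab^3\RR=\phi^{-1}d\phi\otimes\nab^2\RR$. Thus the dichotomy of
\cite{recurrent} already fails for an equation with a single non-zero
coefficient, once that coefficient is not the last one.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
(a) This follows from Theorem \ref{thm:main}, the condition $\LL_p=0$ being open.

(b) Suppose that the restricted holonomy group is neither $SO(n)$ nor $U(n/2)$.
By Berger's theorem \cite[Chapter 10]{besse}, its Lie algebra $\mathfrak h$ is
$\mathfrak{su}(k)$, $\mathfrak{sp}(k)$ or
$\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)$ with $k\ge2$, or else $\mathfrak g_2$ or
$\mathfrak{spin}(7)$. Inspection of a maximal torus shows that none of these
contains a non-zero simple $2$-form.

By \cite{tanno}, no $\nab^k\RR$ vanishes on an open subset of $\{\nab\RR\ne0\}$.
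So there is a point at which $\nab^k\RR\ne0$ for all $k\le r$. Let $t^{(r-j)}$,
$0\le j<r$, be the last coefficient that is non-zero there. The tensor
$\nab^{j+1}\RR$ has three properties:
\begin{itemize}
\item its skew part in any two consecutive derivative slots lies in
$\mathfrak h$, by the Ricci identity;
\item its first pair of curvature slots lies in $\mathfrak h$;
\item it obeys the second Bianchi identity.
\end{itemize}
These properties define a parallel subbundle, which therefore contains all
covariant derivatives of $\nab^{j+1}\RR$ in given directions. Contracting the
first $r-j-1$ slots of \eqref{eq:def} with suitable vectors, we find that it
contains $\omega\otimes\nab^j\RR$ for some $\omega\ne0$.

Now $\omega\wedge\theta\in\mathfrak h$ forces $\theta\in\mathbb R\omega$. So the
first property gives, one slot at a time,
$\nab^j\RR=\omega^{\otimes j}\otimes S$. By the other two, the $2$-forms
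$S(\cdot,\cdot,Z,W)$ lie in $\mathfrak h$ and are divisible by $\omega$. Hence
$S=0$, a contradiction.

(c) By Szab\'o's theorem \cite{szabo}, on a dense open set a semi-symmetric space
is locally a product of symmetric spaces, surfaces, real cones, K\"ahlerian cones
and spaces of conullity two. By Lemma \ref{lem:span} there can be only one factor
here, and it is not a surface. Both kinds of cone have a metric of the form
$ds^2+s^2g_0$, for which $\partial_s\in\N$ and $C_{\partial_s}=-I/s$ on $\D$.
Lemma \ref{lem:nilpotent} excludes them. Conullity two is type II, which is
excluded by (a). So a semi-symmetric $M$ would satisfy $\nab\RR=0$ on a dense
set, and hence everywhere.
\end{proof}

\begin{remark}[What remains open]
By \cite[Theorem 1]{senovilla} and \cite{tanno}, a product can satisfy
\eqref{eq:def} only if all its factors but one are locally symmetric. Apart from
the description of the admissible surface factors, the problem that remains is
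thus the existence of irreducible spaces of dimension at least three with
properties (a)--(c) of Theorem \ref{thm:irr}. We know of no such space, and the
arguments above do not exclude one.
\end{remark}

\end{document}
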